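\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\h}{\mathfrak h}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\CP}{{\bf CP}}

\begin{document}

\title{A Bochner estimate independent of the degree and the Hodge numbers of K\"ahler manifolds\footnote{AMS classification: 32Q10, 53C20, 53C55, 58J50.\newline
Keywords: K\"ahler curvature operator, Bochner technique, Hodge numbers, Thorpe trick}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
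On a K\"ahler manifold, we show that the curvature term in the Bochner formula for differential forms is at least three times the sum of the negative eigenvalues of the curvature operator, whatever the degree and the dimension. This is a K\"ahler version, with $3$ in place of $2$, of an inequality conjectured by Wink. As an application we find, up to a universal factor and in every bidegree, the largest $k$ for which a $k$-positive K\"ahler curvature operator forces the primitive $(p,q)$-cohomology to vanish. In complex dimension $n$ it has order $(p+q)n$, whereas the theorem of Petersen and Wink gives at most $n$.
\end{abstract}

\section{Introduction}

Let $M$ be a compact connected K\"ahler manifold of complex dimension $n$. Its curvature operator vanishes on the orthogonal complement of $\mathfrak u(n)$ in $\Lambda^2TM$, and its restriction $R$ to $\mathfrak u(n)$ is called the \emph{K\"ahler curvature operator}. If $\lambda_1\leq\dots\leq\lambda_{n^2}$ are the eigenvalues of $R$ and $1\leq k\leq n^2$ is a real number, we put
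$$
\sigma_k(R)=\lambda_1+\dots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}.
$$
One says that $R$ is \emph{$k$-positive} if $\sigma_k(R)>0$. The condition becomes weaker as $k$ increases.

The use of the Bochner formula under a positive curvature operator goes back to Gallot and Meyer \cite{gm}. Petersen and Wink adapted it to partial positivity, first for Riemannian manifolds \cite{pw1} and then for K\"ahler manifolds \cite{pw2}. They proved that the primitive cohomology $H^{p,q}_0(M)$ vanishes if $R$ is $k$-positive with
\begin{equation}\label{pw}
k=n+1-\frac{p^2+q^2}{p+q}.
\end{equation}
For holomorphic forms and for forms of type $(n-1,1)$ there are recent special results \cite{wink2,improved}. The number \eqref{pw} never exceeds $n$. On the other hand, the standard examples with $H^{p,q}_0\neq0$ have of the order of $(p+q)n$ zero eigenvalues, so the two sides are far apart when the degree is large.

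The gap comes from the bound $|L\phi|^2\leq(p+q)|L|^2|\phi|^2$ for the action of $L\in\mathfrak u(n)$ on a $(p,q)$-form $\phi$. Wink \cite{wink1} observed that, by the first Bianchi identity, the quadratic form $L\mapsto|L\phi|^2$ may be corrected by a $4$-form, as in Thorpe's trick. He conjectured that on $\mathfrak{so}(m)$ some correction always lies between $0$ and $2|\phi|^2$ \cite[Conjecture A]{wink1}. For forms of degree $d$ with $3\leq d\leq m/2$ he obtained the upper bound $(d-\varepsilon)|\phi|^2$, and he proved the conjecture for $3$-forms in dimension six.

Here we prove a bound of the conjectured type for K\"ahler curvature operators, and we use it to close the gap above up to a universal factor. We do not settle Wink's conjecture itself: our constant is $3$, and the proof uses the K\"ahler structure. The results are as follows.

\subsection{The main estimate}

Write the Bochner formula as $\Delta=\nabla^\star\nabla+\W(R)$, and let $R=R_+-R_-$ be the decomposition of $R$ into its positive and negative parts.

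\begin{thm}\label{main}
For every algebraic K\"ahler curvature operator $R$ and every complex form $\phi$ one has
$$
\scal{\W(R)\phi}{\phi}\geq-3\,(\tr R_-)\,|\phi|^2.
$$
Equivalently, for every $\phi$ there is a real $(2,2)$-form $\eta$ such that
$$
0\leq|L\phi|^2+\eta(L,L)\leq3\,|L|^2|\phi|^2\quad\text{for all }L\in\mathfrak u(n).
$$
For $n\geq2$ both statements are false with a constant smaller than $2$.
\end{thm}

The proof studies a pair $(R,\phi)$ for which the inequality is as bad as possible, and compares three kinds of variations: those of $R$ under $GL(n,{\bf C})$, those of $\phi$ under a local version of the Lefschetz operators, and a family of cubic operators acting on $\phi$.

Two of the tools are borrowed from many-body theory. The positivity of anticommutators of cubic fermionic operators is due to Erdahl \cite{erdahl}; it was used to bound quartic Hamiltonians and reduced density matrices in \cite{ho,hastings,chr}. The positivity of double commutators in a ground state is classical, see for instance \cite{dls}.

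\subsection{Vanishing results}

For $p+q\leq n$ we set
$$
k(p,q)=\frac{(p+q)(n+1)-2pq}{3}-n.
$$

\begin{thm}\label{vanishing}
Let $M$ be a compact connected K\"ahler manifold of complex dimension $n$. Let $p+q\leq n$ and assume that $k=k(p,q)\geq1$. If $R$ is $k$-positive, then $H_0^{p,q}(M)=0$, that is, $h^{p,q}=h^{p-1,q-1}$.
\end{thm}

This improves \eqref{pw} for every fixed $p+q\geq7$ once $n$ is large. In the middle degree $p=q=n/2$ it replaces $n/2+1$ by $n(n-4)/6$. Section \ref{van} contains a more precise statement, with a rigidity case and an eigenvalue bound, and a periodicity theorem for the cohomology of $M$.

\subsection{Upper bounds}

Let $\kappa(n,p,q)$ be the supremum of the numbers $k$ such that $H^{p,q}_0=0$ on every compact K\"ahler manifold of complex dimension $n$ with $k$-positive K\"ahler curvature operator. Products of tori and projective spaces bound it from above, and we obtain:

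\begin{thm}\label{order}
If $p\geq q$ and $1\leq p+q\leq n$, then
$$
k(p,q)\leq\kappa(n,p,q)\leq2np-p^2-q^2.
$$
In particular $\kappa(n,p,q)$ lies between two universal positive multiples of $(p+q)n$.
\end{thm}

On the diagonal the two bounds are $\frac23p(n+1-p)-n$ and $2p(n-p)$.

\section{A quadratic inequality for the curvature term}\label{notation}

We work at a point, with $V=T^{1,0}M\cong{\bf C}^n$. Let $\h$ be the real space of Hermitian endomorphisms of $V$, with the inner product $\tr(AB)$. The map $A\mapsto iA$ is an isometry of $\h$ onto $\mathfrak u(n)\subset\Lambda^2TM$. We write $A\otimes B$ for the operator $x\mapsto\tr(Bx)A$ and put $A\odot B=\frac12(A\otimes B+B\otimes A)$. As usual $\{A,B\}=AB+BA$.

Every self-adjoint operator on $\h$ has the form $T=\sum t\,A\otimes A$ with $t$ real and $A\in\h$; summation indices will be omitted. We extend $T$ complex linearly to $\End V$. It is described by the array $T_{ijkl}=\sum tA_{ij}A_{kl}$. Exchanging $j$ and $l$ defines an isometric involution $T\mapsto T^\natural$ of the space of self-adjoint operators, and
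$$
T^\natural(x)=\sum t\,AxA,\qquad \tr T^\natural=\sum t\,(\tr A)^2.
$$
The $(-1)$-eigenspace of this involution consists of the operators induced by real $(2,2)$-forms. The first Bianchi identity says that the algebraic K\"ahler curvature operators are the solutions of $R^\natural=R$. For brevity we call them \emph{K\"ahler}. Thus $R=\sum\lambda\,L\otimes L$ is K\"ahler if and only if
\begin{equation}\label{bianchi}
\sum\lambda\,LxL=\sum\lambda\tr(Lx)\,L\quad\text{for all }x\in\End V.
\end{equation}
In that case the Ricci endomorphism is $\Ric=\sum\lambda L^2=\sum\lambda(\tr L)L$, and $\tr\Ric=\tr R$.

For $g\in\h$ put $g\cdot T=\sum t\,gAg\otimes gAg$. This operation preserves non-negativity and, by \eqref{bianchi}, the K\"ahler condition. For $B\in\h$ we write
$$
T_B=\frac{d}{ds}\Big|_{s=0}e^{sB}\cdot T=2\sum t\,A\odot\{B,A\},\qquad\text{so that}\quad\tr T_B=4\tr\Big(B\sum tA^2\Big).
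$$
Given a second operator $T'=\sum t'A'\otimes A'$, we set
\begin{align*}
K(T,T')&=\sum tt'\;i[A,A']\otimes i[A,A'],\\
H(T,T')&=\sum tt'\;\{A,A'\}\otimes\{A,A'\}.
\end{align*}
These expressions are symmetric and bilinear in $(T,T')$, and non-negative when $T,T'\geq0$.

Next we describe the forms. We have $\Lambda^{p,q}\cong\Lambda^pV^*\otimes\Lambda^qV$ and $\Lambda^pV^*\cong\Lambda^{n-p}V\otimes(\det V)^{-1}$. Hence the space of all complex forms is unitarily identified with
$$
\mathcal F=\Lambda V\otimes\Lambda V=\Lambda(V\otimes{\bf C}^2).
$$
Fix a unitary basis of $V$, and let $a_j$ and $b_j$ be the interior multiplications associated with the two copies of $V$. They satisfy the canonical anticommutation relations. For $A\in\End V$ define
$$
X(A)=\sum A_{jk}a_j^*a_k-\tfrac12\tr A,\qquad Y(A)=\sum A_{jk}b_j^*b_k-\tfrac12\tr A.
$$
Then $iA\in\mathfrak u(n)$ acts on forms as $iQ(A)$, where $Q(A)=X(A)+Y(A)$.

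Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices, and let $J_\alpha(A)$ be the derivation of $\mathcal F$ induced by $A\otimes\tau_\alpha$. In particular $J_3(A)=X(A)-Y(A)$. The operators $J_\alpha(1)$ generate the action of $SU(2)$ on $\mathcal F$ that corresponds to the Lefschetz decomposition. For a cyclic permutation $(\alpha,\beta,\gamma)$ of $(1,2,3)$ one has
\begin{equation}\label{comm}
\begin{gathered}
{}[J_\alpha(A),J_\alpha(B)]=Q([A,B]),\qquad[J_\alpha(A),Q(B)]=J_\alpha([A,B]),\\
[J_\alpha(A),J_\beta(B)]=iJ_\gamma(\{A,B\}).
\end{gathered}
\end{equation}
For every self-adjoint $T=\sum tA\otimes A$ we define Hermitian operators on $\mathcal F$, linear in $T$, by
$$
\W(T)=\sum t\,Q(A)^2,\qquad\V_\alpha(T)=\sum t\,J_\alpha(A)^2,\qquad\V=\tfrac13(\V_1+\V_2+\V_3).
$$
They are non-negative when $T\geq0$. By Poor's formula (\cite{poor}, see also \cite{pw2}), $\W(R)$ is the curvature term of the Bochner formula when $R$ is the K\"ahler curvature operator of $M$.

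\begin{lemma}\label{sum}
If $R=\sum\lambda L\otimes L$ is K\"ahler, then
$$
\sum\lambda X(L)^2=\sum\lambda Y(L)^2=\tfrac14\tr R\qquad\text{and}\qquad\W(R)+\V_\alpha(R)=\tr R\quad(\alpha=1,2,3).
$$
\end{lemma}

\begin{proof}
Write $a^*Aa=\sum A_{jk}a_j^*a_k$. Then
$$
\sum\lambda(a^*La)^2=a^*\Ric\,a+\sum R_{ijkl}\,a_i^*a_k^*a_la_j,
$$
and the last sum vanishes because $R_{ijkl}$ is symmetric in $j,l$. Since $\sum\lambda(\tr L)L=\Ric$ and $\sum\lambda(\tr L)^2=\tr R$, the formula for $X$ follows, and the one for $Y$ is identical. The identity $Q^2+J_3^2=2X^2+2Y^2$ gives the last formula for $\alpha=3$. The group $SU(2)$ commutes with every $Q(A)$ and conjugates $J_3$ into $J_1$ and into $J_2$, which gives the other two cases.
\end{proof}

The following inequality is our basic tool. Its proof is a computation, which we postpone to Section \ref{last}.

\begin{thm}\label{quadratic}
If $R$ is K\"ahler and $B\in\h$, then, as operators on $\mathcal F$,
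$$
\W(R_B)\geq\W(K(R,R))-\tr\big((B-\Ric)^2\big).
$$
\end{thm}

\section{Lower bound of the curvature term}

Given a unit vector $\psi\in\mathcal F$, we write $\av O=\scal{O\psi}{\psi}$.

\subsection{Two estimates for commutators}

In this subsection $N=\sum E\otimes E$ is a non-negative operator on $\h$, not necessarily K\"ahler, and $\rho=\sum E^2$. For $A\in\h$ put
$$
D(A)=\sum_E\Big([E,[E,A]]+\tfrac12\{E,\{E,A\}\}\Big).
$$
Observe that
\begin{equation}\label{trD}
\tr(AD(A))=\tr K(A\otimes A,N)+\tfrac12\tr H(A\otimes A,N).
\end{equation}

\begin{prop}\label{ground}
Let $R=\sum\lambda L\otimes L$ be K\"ahler, and let $\psi$ be a unit eigenvector for the lowest eigenvalue of $\W(R)$ on $\mathcal F$. Then the operator
$$
U=\sum\lambda\,L\odot D(L)-\tfrac12H(R,N)
$$
is K\"ahler, and
$$
\av{\W(K(R,N))}\leq\tr K(R,N)-\av{\W(U)}.
$$
\end{prop}

\begin{proof}
Since $[E,[E,A]]+\{E,\{E,A\}\}=2\{E^2,A\}$, we have
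$$
U=R_\rho-\frac14\sum_E\frac{d^2}{ds^2}\Big|_{s=0}e^{sE}\cdot R.
$$
So $U$ is K\"ahler. By \eqref{trD}, $\tr U=\tr K(R,N)$.

Let $w$ be the lowest eigenvalue of $\W(R)$. For every Hermitian operator $O$ on $\mathcal F$,
$$
-\av{[O,[O,\W(R)]]}=2\scal{(\W(R)-w)O\psi}{O\psi}\geq0.
$$
By Lemma \ref{sum} we may replace $-\W(R)$ by $\V_\beta(R)$ inside the commutator, for any $\beta$. We take $O=J_\alpha(E)$, sum over $E$, and use
$$
[O,[O,J^2]]=2[O,J]^2+\{J,[O,[O,J]]\}.
$$
If $\beta=\alpha$, the relations \eqref{comm} give
\begin{equation}\label{g1}
\av{\W(K(R,N))}\leq\Big\langle\V_\alpha\Big(\sum\lambda\,L\odot[E,[E,L]]\Big)\Big\rangle.
\end{equation}
If $(\alpha,\beta,\gamma)$ is cyclic, then $[O,J_\beta(L)]=iJ_\gamma(\{E,L\})$ and $[O,[O,J_\beta(L)]]=J_\beta(\{E,\{E,L\}\})$. Therefore
\begin{equation}\label{g2}
0\leq\Big\langle\V_\beta\Big(\sum\lambda\,L\odot\{E,\{E,L\}\}\Big)\Big\rangle-\av{\V_\gamma(H(R,N))}.
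\end{equation}
Add one half of \eqref{g2} to \eqref{g1} and average over the three cyclic permutations. The result is $\av{\W(K(R,N))}\leq\av{\V(U)}$. As $U$ is K\"ahler, Lemma \ref{sum} gives $\V(U)=\tr U-\W(U)$.
\end{proof}

\begin{prop}\label{NN}
As operators on $\mathcal F$,
$$
\W(K(N,N))\leq4\tr N^2+\tr K(N,N)+\tr H(N,N).
$$
\end{prop}

\begin{proof}
Let $T=K(N,N)+H(N,N)$. If $g=EE'$, then $\{E,E'\}=g+g^*$ and $i[E,E']=i(g-g^*)$. Summing over the ordered pairs $(E,E')$ we find
$$
T^\natural(x)=2\sum(gxg^*+g^*xg)=4\sum EE'xE'E.
$$
Thus $T^\natural=4(N^\natural)^2\geq0$, and $\tr T^\natural=4\sum(\tr EE')^2=4\tr N^2$. The operator $T+T^\natural$ is K\"ahler and non-negative, and it dominates $K(N,N)$. By Lemma \ref{sum},
$$
\W(K(N,N))\leq\W(T+T^\natural)=\tr(T+T^\natural)-\V(T+T^\natural)\leq\tr T+\tr T^\natural.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\mu$ be the maximum of
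$$
-\scal{\W(R)\psi}{\psi}-3\tr R_-
$$
over the compact set of pairs $(R,\psi)$ such that $R$ is K\"ahler, $\tr R_++\tr R_-=1$, and $\psi\in\mathcal F$ is a unit vector. We must show that $\mu\leq0$. Suppose that $\mu>0$, fix a maximizing pair $(R,\psi)$, and set
$$
a=\mu>0,\qquad b=3+\mu.
$$
Clearly $\psi$ belongs to the lowest eigenvalue of $\W(R)$. By homogeneity,
\begin{equation}\label{extremal}
\av{\W(T)}+a\tr T_++b\tr T_-\geq0\quad\text{for every K\"ahler }T,
\end{equation}
with equality for $T=R$. We shall use two properties of the function $T\mapsto a\tr T_++b\tr T_-$. It is Lipschitz, and it is at most $a\tr P'+b\tr N'$ whenever $T=P'-N'$ with $P',N'\geq0$.

Write
$$
P=R_+=\sum C\otimes C,\qquad N=R_-=\sum E\otimes E,\qquad\pi=\sum C^2,\qquad\rho=\sum E^2,
$$
so that $\Ric=\pi-\rho$ and $PN=0$. We introduce the non-negative numbers
\begin{gather*}
k_P=\tr K(P,N),\qquad h_P=\tr H(P,N),\\
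k_N=\tr K(N,N),\qquad h_N=\tr H(N,N).
\end{gather*}
For $A,B\in\h$ one has
$$
|\{A,B\}|^2=2\tr(A^2B^2)+2\tr(ABAB),\qquad|i[A,B]|^2=2\tr(A^2B^2)-2\tr(ABAB).
$$
Hence
\begin{equation}\label{sums}
k_P+h_P=4\tr(\pi\rho),\qquad k_N+h_N=4\tr\rho^2,
\end{equation}
and also $h_P-k_P=4\tr(P^\natural N)$ and $h_N-k_N=4\tr(N^\natural N)$. The Bianchi identity reads $P^\natural=R+N^\natural$, and $\tr(RN)=-\tr N^2$. We conclude that
\begin{equation}\label{kP}
k_P\geq k_P-h_P=4\tr N^2+k_N-h_N.
\end{equation}

\smallskip\noindent{\bf The first variation.}
For $B\in\h$ we apply \eqref{extremal} to $e^{sB}\cdot R=e^{sB}\cdot P-e^{sB}\cdot N$. It shows that the smooth function
$$
s\mapsto\av{\W(e^{sB}\cdot R)}+a\tr(e^{sB}\cdot P)+b\tr(e^{sB}\cdot N)
$$
is non-negative, and it vanishes at $s=0$. So its derivative vanishes there:
$$
\av{\W(R_B)}=-4\tr(B\zeta),\qquad\text{where}\quad\zeta=a\pi+b\rho.
$$
Now take $B=\Ric+2\zeta$ in Theorem \ref{quadratic}. We get
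$$
4\tr\big(\zeta(\Ric+\zeta)\big)\leq-\av{\W(K(R,R))}.
$$
On the left, $\Ric+\zeta=(1+a)\pi+(b-1)\rho$. We discard the non-negative multiple of $\tr\pi^2$ and use \eqref{sums}. On the right,
$$
-K(R,R)=2K(R,N)+K(N,N)-K(P,P)
$$
and $K(P,P)\geq0$. This leads to
\begin{equation}\label{first}
(2ab+b-a)(k_P+h_P)+b(b-1)(k_N+h_N)\leq2\av{\W(K(R,N))}+\av{\W(K(N,N))}.
\end{equation}

\smallskip\noindent{\bf The variation along $U$.}
Let $U$ be the K\"ahler operator of Proposition \ref{ground} associated with $R$ and $N=R_-$. For $s>0$ the operators
\begin{align*}
P_s&=\sum\big(C+\tfrac s2D(C)\big)\otimes\big(C+\tfrac s2D(C)\big)+\tfrac s2H(N,N),\\
N_s&=\sum\big(E+\tfrac s2D(E)\big)\otimes\big(E+\tfrac s2D(E)\big)+\tfrac s2H(P,N)
\end{align*}
are non-negative, and $R+sU=P_s-N_s+O(s^2)$. By \eqref{trD},
\begin{align*}
\tr P_s&=\tr P+s\big(k_P+\tfrac12h_P+\tfrac12h_N\big)+O(s^2),\\
\tr N_s&=\tr N+s\big(k_N+\tfrac12h_N+\tfrac12h_P\big)+O(s^2).
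\end{align*}
Apply \eqref{extremal} to $R+sU$, subtract the equality for $R$, divide by $s$ and let $s\to0$:
$$
-\av{\W(U)}\leq ak_P+bk_N+\tfrac12(a+b)(h_P+h_N).
$$
Since $\tr K(R,N)=k_P-k_N$, Proposition \ref{ground} yields
\begin{equation}\label{second}
2\av{\W(K(R,N))}\leq2(1+a)k_P+2(b-1)k_N+(a+b)(h_P+h_N).
\end{equation}

\smallskip\noindent{\bf The contradiction.}
Substituting \eqref{second} in \eqref{first} we obtain
\begin{equation}\label{third}
\begin{aligned}
\av{\W(K(N,N))}\geq{}&\big(b-2+a(2b-3)\big)k_P+2a(b-1)h_P\\
&+(b-1)(b-2)k_N+(b^2-2b-a)h_N.
\end{aligned}
\end{equation}
Here $b\geq3$ and $a=b-3$, so the four coefficients are at least $1$, $0$, $2$ and $3$. Together with \eqref{kP}, this gives
$$
\av{\W(K(N,N))}\geq4\tr N^2+3k_N+2h_N.
$$
By Proposition \ref{NN} the left-hand side is at most $4\tr N^2+k_N+h_N$. Therefore $k_N=h_N=0$. By \eqref{sums} $\rho=0$, so $N=0$. But then $\W(R)\geq0$ and $\mu\leq0$, contrary to our assumption. This proves the first inequality of the theorem.

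\smallskip\noindent{\bf The equivalent form.}
Let $|\phi|=1$, and let $\mathcal A$ be the self-adjoint operator on $\h$ whose quadratic form is $A\mapsto|Q(A)\phi|^2$. Then $\tr(R\mathcal A)=\scal{\W(R)\phi}{\phi}$. Consider the affine space $\{\mathcal A+\eta:\eta^\natural=-\eta\}$ and the compact convex set $\{T:0\leq T\leq3\}$. They are disjoint if and only if some $R$ orthogonal to every $\eta$, that is, some K\"ahler $R$, satisfies
$$
\tr(R\mathcal A)<\min_{0\leq T\leq3}\tr(RT)=-3\tr R_-.
$$
So the two statements are equivalent, and the same holds for any other constant.

\smallskip\noindent{\bf The constant is at least $2$.}
Let $C=\tau_3/\sqrt2$ and $E=\tau_1/\sqrt2$ act on ${\bf C}^2\subset V$, extended by zero. Testing \eqref{bianchi} on $1,\tau_1,\tau_2,\tau_3$ shows that $R=C\otimes C-E\otimes E$ is K\"ahler, and $\tr R_-=1$. On $\Lambda^{1,1}\cong\End V$ one has $Q(A)x=[A,x]$. For the unit form $\phi=C$ we find $\scal{\W(R)\phi}{\phi}=-|[E,C]|^2=-2$.
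\hfill$\square$

\begin{rem}
If one starts the proof with $2$ in place of $3$, then \eqref{third} holds with $a=\mu$ and $b=2+\mu$, and its right-hand side is positive. Thus, if the best constant is larger than $2$, the negative eigenvectors of an extremal $R$ cannot all commute. We have not been able to exclude this case.
\end{rem}

\section{Vanishing and rigidity results}\label{van}

The next statement contains Theorem \ref{vanishing}.

\begin{thm}\label{precise}
Let $M$ be a compact connected K\"ahler manifold of complex dimension $n$. Let $p+q\leq n$ and $k=k(p,q)\geq1$, and assume that $\sigma_k(R)\geq0$ on $M$. Then:

\smallskip\noindent{\rm a)} Every harmonic primitive $(p,q)$-form is parallel.

\smallskip\noindent{\rm b)} If $\sigma_k(R)>0$ at some point, then $H_0^{p,q}(M)=0$.

\smallskip\noindent{\rm c)} The first eigenvalue of the Hodge Laplacian on primitive $(p,q)$-forms is at least $3\min_M\sigma_k(R)$.
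\end{thm}

\begin{proof}
The operator $R_0={\rm Id}_{\h}+1\otimes1$ is K\"ahler; it is the curvature operator of a Fubini--Study metric. The primitive $(p,q)$-forms make up the irreducible $U(n)$-module whose highest weight has $q$ entries equal to $1$, $p$ entries equal to $-1$, and the others equal to $0$. On this module the Casimir operator $\W({\rm Id}_{\h})$ equals $p(n+1-p)+q(n+1-q)$, and $Q(1)=q-p$. Hence, on primitive $(p,q)$-forms,
$$
\W(R_0)=(p+q)(n+1)-2pq=3(k+n).
$$
Fix a point and let $t=\lambda_{\lfloor k\rfloor+1}$. Then $kt\geq\sigma_k(R)\geq0$, and the negative part of $R-t\,{\rm Id}_{\h}$ has trace $kt-\sigma_k(R)$. As $\tr(1\otimes1)=n$, we get
$$
\tr(R-tR_0)_-\leq(k+n)t-\sigma_k(R).
$$
We apply Theorem \ref{main} to the K\"ahler operator $R-tR_0$. For a primitive $(p,q)$-form $\phi$ it gives
$$
\scal{\W(R)\phi}{\phi}\geq\Big(3(k+n)t-3(k+n)t+3\sigma_k(R)\Big)|\phi|^2=3\sigma_k(R)|\phi|^2.
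$$
Integration of the Bochner formula now shows that
$$
\int_M\scal{\Delta\phi}{\phi}\geq\int_M|\nabla\phi|^2+3\sigma_k(R)|\phi|^2.
$$
Statements a) and c) follow at once. Every class in $H_0^{p,q}(M)$ is represented by a harmonic form that is primitive at each point, and a parallel form has constant length. This gives b).
\end{proof}

\begin{cor}\label{periodic}
Let $1\leq d\leq n$, and assume that $R$ is $k$-positive for some
$$
1\leq k\leq\frac{d(2n+2-d)}{6}-n.
$$
Then multiplication by the K\"ahler class is an isomorphism $H^{j-2}(M,{\bf C})\to H^j(M,{\bf C})$ for $d\leq j\leq2n+2-d$. In particular $b_n=b_{n-2}$ if $n(n-4)\geq6$ and $R$ is $\frac{n(n-4)}6$-positive.
\end{cor}

\begin{proof}
If $p+q=j$, then $2pq\leq j^2/2$, so $k(p,q)\geq j(2n+2-j)/6-n$. The right-hand side increases with $j$ for $j\leq n$. By Theorem \ref{vanishing} there is no primitive cohomology in the degrees $d\leq j\leq n$. The Lefschetz decomposition gives the assertion for these $j$. The hard Lefschetz theorem and Poincar\'e duality give it for the remaining ones.
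\end{proof}

\section{Upper bounds for the positivity threshold}

\noindent\emph{Proof of Theorem \ref{order}.}
The lower bound is Theorem \ref{vanishing} when $k(p,q)\geq1$. Otherwise it is trivial, since $\kappa(n,p,q)\geq1$ by \eqref{pw}.

For the upper bound, consider
$$
M=T\times\CP^q\times\CP^{n-p},
$$
where $T$ is a flat complex torus of dimension $p-q$ and the projective spaces carry Fubini--Study metrics. The K\"ahler curvature operator of $M$ is positive on $\mathfrak u(q)\oplus\mathfrak u(n-p)$ and vanishes on the orthogonal complement, which has dimension
$$
n^2-q^2-(n-p)^2=2np-p^2-q^2.
$$
So it is $k$-positive for every admissible $k$ larger than this number.

Since $q\leq n-p$, the product $\CP^q\times\CP^{n-p}$ has $h^{q,q}=q+1$ and $h^{q-1,q-1}=q$. It therefore carries a non-zero primitive class of type $(q,q)$. The product of this class with the holomorphic volume form of $T$ is a non-zero element of $H_0^{p,q}(M)$. This proves the upper bound.

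Finally, let $d=p+q$. The upper bound is at most $2dn$. If $d\geq12$, then $k(p,q)\geq dn/6-n\geq dn/12$. If $d<12$, the result \eqref{pw} of Petersen and Wink gives $\kappa(n,p,q)\geq n+1-d\geq n/d\geq dn/121$.
\hfill$\square$

\section{Proof of Theorem \ref{quadratic}}\label{last}

In this section $R=\sum\lambda L\otimes L$ is written in an orthonormal eigenbasis, $(\lambda',L')$ runs over a second copy of it, and $K=K(R,R)$. We need the K\"ahler case of Hamilton's observation \cite{hamilton} that the reaction term of the Ricci flow satisfies the Bianchi identity.

\begin{lemma}\label{hamilton}
The operator $R^2+\frac12K$ is K\"ahler, and its trace is $\tr\Ric^2$.
\end{lemma}

Assuming the lemma, we prove the theorem. For $T=\sum tA\otimes A$ put
$$
\mathcal X(T)=\sum tX(A)^2,\qquad\mathcal Y(T)=\sum tY(A)^2,\qquad\mathcal C(T)=\sum tX(A)Y(A).
$$
Every $X(A)$ commutes with every $Y(B)$, so $\W=\mathcal X+\mathcal Y+2\mathcal C$. Write $(Aa)_j=\sum_kA_{jk}a_k$. For $A,B\in\h$ the anticommutation relations give
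\begin{equation}\label{car}
\begin{aligned}
\sum_j(Aa)_j^*(Ba)_j&=\tfrac12\tr(AB)+X(AB),\\
\sum_j(Ba)_j(Aa)_j^*&=\tfrac12\tr(AB)-X(AB).
\end{aligned}
\end{equation}
Define
$$
Z_j=\sum\lambda\,(La)_j\,Y(L),\qquad c_j=(Ba)_j.
$$
The operator
$$
\sum_j\Big[(Z_j+\tfrac12c_j)^*(Z_j+\tfrac12c_j)+(Z_j-\tfrac12c_j)(Z_j-\tfrac12c_j)^*\Big]
$$
is non-negative, and it equals
\begin{equation}\label{expansion}
\sum_j\{Z_j,Z_j^*\}+\frac14\sum_j\{c_j,c_j^*\}+\frac12\sum_j\big([Z_j^*,c_j]+[c_j^*,Z_j]\big).
\end{equation}
The operators $Y(L)$ commute with the $a_k$ and the $a_k^*$, and $[Y(L),Y(L')]=Y([L,L'])$. By \eqref{car},
\begin{align*}
\sum_j\{Z_j,Z_j^*\}&=\sum\lambda\lambda'\Big(\tfrac12\tr(LL')\{Y(L),Y(L')\}-X(L'L)\,Y([L,L'])\Big)\\
&=\mathcal Y(R^2)+\frac12\sum\lambda\lambda'X([L,L'])\,Y([L,L'])\\
&=\mathcal Y(R^2)-\tfrac12\mathcal C(K),
\end{align*}
where in the second line we antisymmetrized in $L$ and $L'$. Again by \eqref{car}, the other two terms of \eqref{expansion} are
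$$
\tfrac14\tr B^2\qquad\text{and}\qquad\sum\lambda\,X(\{B,L\})\,Y(L).
$$
We repeat the computation with the two copies of $V$ exchanged, and add the two inequalities:
\begin{equation}\label{added}
(\mathcal X+\mathcal Y)(R^2)-\mathcal C(K)+\tfrac12\tr B^2+\mathcal C(R_B)\geq0.
\end{equation}
Both $R^2+\frac12K$ and $R_B$ are K\"ahler, and $\tr R_B=4\tr(B\Ric)$. Lemmas \ref{sum} and \ref{hamilton} thus give
\begin{gather*}
(\mathcal X+\mathcal Y)(R^2)=\tfrac12\tr\Ric^2-\tfrac12(\mathcal X+\mathcal Y)(K),\\
\mathcal C(R_B)=\tfrac12\W(R_B)-\tr(B\Ric).
\end{gather*}
Inserting these in \eqref{added} and multiplying by $2$, we arrive at
$$
\W(R_B)-\W(K)+\tr\big((B-\Ric)^2\big)\geq0,
$$
which is the assertion.
\hfill$\square$

\medskip

\noindent\emph{Proof of Lemma \ref{hamilton}.}
For $x\in\End V$ set
$$
F(x)=\sum\lambda\lambda'\tr(LL'x)\,LL',\qquad G(x)=\sum\lambda\lambda'\tr(L'Lx)\,LL'.
$$
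Expanding the commutators we find
$$
\tfrac12K=G-F,\qquad\tfrac12K^\natural(x)=\sum\lambda\lambda'\big(LL'xL'L-LL'xLL'\big).
$$
Applying \eqref{bianchi} twice gives $\sum\lambda\lambda'LL'xL'L=R^2(x)$. Applying it to the sum over $L'$, with $xL$ in place of $x$, gives $\sum\lambda\lambda'LL'xLL'=F(x)$. Hence $\frac12K^\natural=R^2-F$. In the same way, with $Lx$ in place of $x$,
$$
G(x)=\sum\lambda\lambda'LL'LxL'=\sum\lambda'R(L')\,xL'=(R^2)^\natural(x).
$$
Therefore $(R^2+\frac12K)^\natural=G+R^2-F=R^2+\frac12K$. Finally,
$$
\tfrac12\tr K=\sum\lambda\lambda'\big(\tr(L^2L'^2)-\tr(LL'LL')\big)=\tr\Ric^2-\tr R^2,
$$
where the last step uses \eqref{bianchi} once more.
\hfill$\square$

\end{document}
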